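\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\P{\mathbb{P}}
\def\O{\mathcal{O}}\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}
\def\sA{\mathscr{A}}\def\sB{\mathscr{B}}\def\sD{\mathscr{D}}\def\sE{\mathscr{E}}
\def\sF{\mathscr{F}}\def\sG{\mathscr{G}}\def\sK{\mathscr{K}}\def\sM{\mathscr{M}}
\def\sP{\mathscr{P}}\def\sR{\mathscr{R}}\def\sT{\mathscr{T}}\def\sV{\mathscr{V}}
\def\mN{\mathsf{N}}\def\db{\overline{\partial}}\def\an{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}\DeclareMathOperator{\Hdg}{Hdg}
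\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cyc}{cyc}\DeclareMathOperator{\tropcyc}{tropcyc}

\begin{document}
\title{Superforms and limit mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90; Secondary 14C30, 14D07, 14G22}
\keywords{superforms, logarithmic currents, limit mixed Hodge structures, cycle class maps}

\begin{abstract}
Mikami constructed a morphism from superforms to currents on a single smooth complex projective variety. We construct such a morphism for every smooth projective family over a punctured disc which is meromorphic at the origin. It sends superforms on the Berkovich space to logarithmic currents on the special fibre. It induces a ring homomorphism from tropical Dolbeault cohomology to the limit mixed Hodge structure which respects cycle classes, monodromy and integration. Rational classes of bidegree $(p,q)$ go to Hodge classes of an explicit quotient. We prove that all these Hodge classes occur when $p\le 1$ or $q\ge n-1$, where $n$ is the dimension of the fibres, and for $p=1$ we also determine the kernel.
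\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
One purpose of tropical cohomology is to recover the Hodge theory of a degenerating family of complex varieties. This was achieved by Gross and Siebert (\cite{GS10}) for certain toric degenerations, and by Itenberg, Katzarkov, Mikhalkin, and Zharkov (\cite{IKMZ19}) for families with smooth tropicalization. See \cite{AAPS} and \cite{Mik26} for generalizations. All these results concern maximal degenerations.

A bigraded cohomology theory is available for arbitrary degenerations. It is the Dolbeault cohomology of the forms of Chambert-Loir and Ducros (\cite{CLD12}) on the Berkovich space, which are built from Lagerberg's \textit{superforms} (\cite{Lag12}). Ducros, Hrushovski, and Loeser (\cite{DHL}) showed that integrals of such forms of top degree are limits of complex integrals.

Mikami (\cite[Theorem 1.3]{Mik21}) obtained a cohomological comparison for a single smooth projective variety over the trivially valued field $\C$. He constructed a morphism $\Trop^*$ from superforms to currents which extends $d\log$ and respects cycle classes. For semistable degenerations he later gave a spectral sequence converging to tropical cohomology, and deduced an isomorphism with the graded limit cohomology under a maximality hypothesis on all strata (\cite{Mik20}). Without such hypotheses, Berkovich (\cite{Ber09}) identified bidegree $(0,q)$ with the weight zero part of the limit cohomology, Liu (\cite{Liu19}) related bidegree $(p,0)$ to the weight spectral sequence, and Jell (\cite{Jel19}) treated curves.

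In this paper, we extend Mikami's theorem to all projective degenerations and all bidegrees, and we study the image of the resulting map.

Let $X$ be a smooth projective geometrically connected variety of dimension $n$ over the field $\C(\{t\})$ of meromorphic germs. It gives complex varieties $X_s$ for small $s\ne0$, and a Berkovich space $X^{\an}$ over $\C(\!(t)\!)$. Let $\cX$ be a regular projective model whose reduced special fibre $Y$ has simple normal crossings.
\begin{itemize}
\item We write $\sA^{p,q}$ for the sheaf of $(p,q)$-superforms on $X^{\an}$ and $\Phi\colon X^{\an}\to Y$ for the reduction map. We put $x_g:=-\log|g|$. The \textit{tropical $K$-sheaf} $\sK^p\subset\Phi_*\sA^{p,0}$ is generated over $\Q$ by the forms $d'x_{g_1}\wedge\dots\wedge d'x_{g_p}$, where the $g_j$ are local functions on $\cX$ which are invertible off $Y$.
\item We put $\Lambda_Y^p:=\Omega^p_{\cX/\Delta}(\log Y)\otimes\O_Y$, and write $(\sD_Y^{p,*},\db)$ for its resolution by logarithmic currents (Subsection \ref{ss:currents}). Let $\Psi\colon Y(\C)\to Y$ be the natural map.
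\end{itemize}

\begin{thm}\label{thm:A}
There is a morphism
\[\Trop^*\colon(\Phi_*\sA^{p,*},d'')\to(\Psi_*\sD_Y^{p,*},\db)\]
of complexes of sheaves on $Y_{\mathrm{Zar}}$ which satisfies $\partial\circ\Trop^*=0$ and restricts to
\[\sK^p\to\Psi_*\Lambda_Y^p,\qquad d'x_{g_1}\wedge\dots\wedge d'x_{g_p}\mapsto\frac{d\log g_1}{2\pi i}\wedge\dots\wedge\frac{d\log g_p}{2\pi i}.\]
For a global superform $\omega$, the current $\Trop^*\omega$ is the weak limit, as $s\to0$, of smooth forms $\omega_s$ on $X_s$ (Definition \ref{dfn:pullback}). It is given by the residue formula \eqref{eq:limit}.
\end{thm}

Let $H^{p,q}_{\Trop}(X)$ be the $d''$-cohomology of $\sA^{p,*}(X^{\an})$. Liu (\cite{Liu19}, \cite{Liu20}) defined a rational structure $H^{p,q}_{\Trop}(X,\Q)$, a cycle class map $\tropcyc$, and a monodromy map $\mN$ of bidegree $(-1,1)$. Let $H^k_{\lim}$ be the unipotent part of the limit mixed Hodge structure of $H^k(X_s,\Q)$, and $\nabla$ the Gauss--Manin connection.

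\begin{thm}\label{thm:B}
The morphism $\Trop^*$ induces maps
\[\Trop^*\colon H^{p,q}_{\Trop}(X)\to F^pH^{p+q}_{\lim,\C}.\]
They are independent of the model and functorial in $X$, and together they form a ring homomorphism. Moreover,
\begin{enumerate}
\item $\Trop^*\circ\tropcyc=\cyc$ on $\CH^p(X)_\Q$,
\item $\Trop^*\circ\mN=(2\pi i\Res_{t=0}\nabla)\circ\Trop^*$,
\item $\int_{X^{\an}}c=\int_{X_s}\Trop^*c$ for $c\in H^{n,n}_{\Trop}(X)$.
\end{enumerate}
\end{thm}

\begin{rem}
Take $\cX=V\times\Delta$ and a form $\omega$ coming from a toric embedding of $V$. Up to sign conventions, $\omega_s$ is the form which Mikami attaches to $\omega$ and $\epsilon=-1/\log|s|$. Testing $\Trop^*\omega$ against forms independent of $t$ therefore gives his current. Thus \cite[Theorem 1.3]{Mik21} is the case of a constant family.
\end{rem}

For a rational mixed Hodge structure $H$, let $C_jH$ be the largest substructure whose Hodge types $(a,b)$ all satisfy $a,b\le j$. For $0\le p,q\le n$ and $H=H^{p+q}_{\lim}$, we put
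\[\Hdg^{p,q}(X):=F^pH_\C\cap\big(C_pH+(C_{p-1}H)_\C\big).\]
Since $F^pC_{p-1}H=0$ and $C_pH\subset W_{2p}H$, reduction modulo $C_{p-1}H$ gives
\[\Hdg^{p,q}(X)\cong\Hom_{\mathrm{MHS}}(\Q(-p),H/C_{p-1}H).\]
In particular, this space embeds into the Hodge classes of $\Gr^W_{2p}H$.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item For all $p,q$, the map $\Trop^*$ sends $H^{p,q}_{\Trop}(X,\Q)$ into $\Hdg^{p,q}(X)$.
\item If $p\le1$ or $q\ge n-1$, the image is equal to $\Hdg^{p,q}(X)$.
\item For every $q$, there is an exact sequence
\[0\to\Ext^1_{\mathrm{MHS}}\big(\Q(-1),C_1H^q_{\lim}/C_0H^q_{\lim}\big)\to H^{1,q}_{\Trop}(X,\Q)\xrightarrow{\Trop^*}\Hdg^{1,q}(X)\to0.\]
\end{enumerate}
\end{thm}

\begin{rem}
For a constant family, (1) shows that $\Trop^*$ vanishes when $p\ne q$. For a degeneration, it is in general non-zero off the diagonal. The case $p=0$ of (2) recovers Berkovich's theorem. For surfaces, (2) covers every bidegree except $(2,0)$.

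We do not prove surjectivity outside the range of (2). For a constant family and $p=q$, formula \eqref{eq:limit} is a linear combination of currents of integration, so the image is the space of algebraic classes. Surjectivity for $2\le p=q\le n-2$ would therefore imply the Hodge conjecture.
\end{rem}

\begin{cor}\label{cor:D}
\begin{enumerate}
\item The pairing $H^{p,q}_{\Trop}(X)\times H^{n-p,n-q}_{\Trop}(X)\to\R$ has rank at most $\dim_\Q\Hdg^{p,q}(X)\le h^{p,q}(X_s)$. If a cycle $Z$ on $X$ is homologous to zero on $X_s$, then $\int_{Z^{\an}}\omega=0$ for every $d''$-closed superform $\omega$.
\item The space $H^{1,q}_{\Trop}(X)$ is finite-dimensional if and only if $\Gr^W_1H^q_{\lim}=0$.
\item If $X\subset\P^r$ has smooth tropicalization in the sense of \cite{IKMZ19}, then $\Trop^*$ induces an isomorphism of rings
\[\bigoplus_{p,q}H^{p,q}(\Trop(X),\R)\cong\bigoplus_{p,q}\Gr^W_{2p}H^{p+q}_{\lim,\R}.\]
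\end{enumerate}
\end{cor}

The second assertion of (1) is the analogue of a theorem of Liu over $p$-adic fields (\cite{Liu20}). The existence of a linear isomorphism in (3) is the main theorem of \cite{IKMZ19}, which we use.

Finally, \cite[Corollary 1.7]{Mik21} assumes that tropical Dolbeault classes have $d'$-closed representatives. We show that this always holds in the situation considered there.

\begin{prp}\label{prp:E}
Let $\Xi$ be a unimodular fan and $\overline\Xi$ the closure of its support in $\Trop(T_\Xi)$, for instance the tropicalization of a Sch\"on compactification. Then every $d''$-cohomology class of superforms on $\overline\Xi$ has a $d'$-closed representative.
\end{prp}

The forms $\omega_s$ and the use of dominated convergence on a resolution are adapted from \cite[Section 6]{Mik21}. Computations in the same coordinates appear for volume forms in \cite{BJ17}. The proof of Theorem \ref{thm:C} (1) is a coniveau argument in the style of \cite{BO74}, applied to nearby cycles. Parts (2) and (3) are related to Deligne's conjecture on $1$-motives (\cite{BRS03}), but we prove them directly.

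Section 2 lists our conventions, and Section \ref{s:review} collects facts on superforms and nearby cycles. We prove Theorem \ref{thm:A} in Section \ref{s:construction}, Theorem \ref{thm:B} in Section \ref{s:K}, and Theorem \ref{thm:C} and Corollary \ref{cor:D} in Section \ref{s:Hodge}. Section \ref{s:closed} contains the proof of Proposition \ref{prp:E}.

\section{Notation and terminology}
\begin{itemize}
\item $K_0:=\C(\{t\})$. The absolute value on $\C(\!(t)\!)$ satisfies $|t|=e^{-1}$.
\item A \textit{model} of $X$ is a regular flat projective $\C\{t\}$-scheme $\cX$ with generic fibre $X$ whose reduced special fibre $Y=\bigcup_iY_i$ has simple normal crossings. The associated complex manifold over a small disc $\Delta$ is also denoted by $\cX$. By Hironaka's theorem, models exist and form a cofiltered system.
\item $Y_I:=\bigcap_{i\in I}Y_i$, with $Y_\emptyset:=Y$, and $Y^{(m)}:=\bigsqcup_{|I|=m+1}Y_I$.
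\item $\lambda(g):=\frac1{2\pi i}d\log g$. For $\xi=g_1\wedge\dots\wedge g_p$, we put
\[\lambda(\xi):=\lambda(g_1)\wedge\dots\wedge\lambda(g_p),\qquad d'x_\xi:=d'x_{g_1}\wedge\dots\wedge d'x_{g_p},\]
and extend linearly. Multi-indices denote wedge products, as in $\lambda(w_J)$ and $d\overline w_L$.
\item All the $d'x$ and $d''x$ anticommute, and $d'$, $d''$ are odd derivations, as in \cite{CLD12}. Liu's map $\mN$ is the even derivation which kills functions and the $d''x$, and sends $d'x$ to $d''x$.
\item Tate twists shift the filtrations and do not change the underlying rational vector space.
\end{itemize}

\section{Superforms and nearby cycles}\label{s:review}
In this section, we recall the two sides of the comparison.

\subsection{Superforms on $X^{\an}$}
A section of $\sA^{p,q}$ is locally the pull-back of a superform $\eta$ on $\R^r$ by a map $(x_{g_1},\dots,x_{g_r})$, where the $g_j$ are invertible analytic functions. It vanishes near a point $v$ if and only if $v$ has a compact neighbourhood whose image is a finite union of polyhedra on each of which $\eta$ restricts to zero (\cite[\S3.2]{CLD12}). Let $\sT^p\subset\sA^{p,0}$ be the $\Q$-subsheaf generated by the forms $d'x_\xi$. Then $\sA^{p,*}$ is a soft resolution of $\sT^p\otimes_\Q\R$, and $H^{p,q}_{\Trop}(X,\Q):=H^q(X^{\an},\sT^p)$ is a rational structure on $H^{p,q}_{\Trop}(X)$ (\cite{Jel16}, \cite[Section 3]{Liu19}).

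The reduction map $\Phi$ is surjective, and $\Phi^{-1}(U)$ is compact for every open $U\subset Y$. For a sheaf $\sF$ on $X^{\an}$, we put
\[\Phi_*\sF(U):=\Gamma(\Phi^{-1}(U),\sF)=\varinjlim_{W\supset\Phi^{-1}(U)}\sF(W),\]
where $W$ is open. Sections glue along finite closed covers, so $\Phi_*\sF$ is a Zariski sheaf. It is flasque if $\sF$ is soft.

Let $\sM$ be the restriction to $Y$ of the direct image of $\O_X^\times$ on $\cX$, so that $\sM_y=\O_{\cX,y}[1/t]^\times$. The sheaf $\sK^p$ is the image of the map $\bigwedge^p\sM_\Q\to\Phi_*\sT^p$, $\xi\mapsto d'x_\xi$.

Let $T_\Sigma$ be a product of projective spaces, with character lattice $M$ and $N:=\Hom(M,\Z)$. Its tropicalization $\Trop(T_\Sigma)=\bigsqcup_{\rho\in\Sigma}N_\R/\R\rho$ is compact. A \textit{superform on $\Trop(T_\Sigma)$} is a superform on $N_\R$ satisfying the \textit{boundary condition}: near each point of $N_\R/\R\rho$, it is the pull-back of a superform on $N_\R/\R\rho$ (\cite{JSS19}).

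\begin{lem}\label{lem:boundary}
Let $\eta$ be a superform on $\Trop(T_\Sigma)$, and let $v_0,\dots,v_k$ lie in one cone of $\Sigma$. The coefficients of $\eta$ are bounded. There is a constant $C$ such that the contraction of $\eta$ with $v_j$ vanishes at $\sum_ix_iv_i+b$ whenever all $x_i\ge0$, $x_j\ge C$, and $\|b\|\le1$.
\end{lem}
\begin{proof}
The coefficients extend continuously to $\Trop(T_\Sigma)$, so they are bounded. If no such $C$ exists, there is a sequence of counterexamples with $x_j\to\infty$ which converges in $\Trop(T_\Sigma)$. Choose coordinates in which all $v_i$ lie in a maximal cone $\R_{\ge0}^r$. Every coordinate which is positive on $v_j$ tends to $\infty$. Hence the limit lies in a stratum $N_\R/\R\rho$ with $v_j\in\rho$. This contradicts the boundary condition.
\end{proof}

Let $\varphi\colon X\to T_\Sigma\otimes K_0$ be a morphism whose image meets the torus. Each $m\in M$ gives a rational function $z^m\in K_0(X)^\times$, and each superform $\eta$ on $\Trop(T_\Sigma)$ gives a global superform $\varphi^*\eta$ on $X^{\an}$. We call $(\varphi,\eta)$ a \textit{presentation} of $\varphi^*\eta$. By taking products, we may arrange that finitely many presentations have the same $\varphi$. We may also arrange that a given rational function $s_1/s_0\neq0$ is one of the $z^m$, by completing $s_0,s_1$ to a base point free family of non-zero sections of a line bundle. The next lemma is a variant of a result of Jell (see \cite{Jel22}).

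\begin{lem}\label{lem:presentation}
Every $\omega\in\sA^{p,q}(X^{\an})$ has a presentation.
\end{lem}
\begin{proof}
The forms with a presentation constitute a subalgebra $B$ which is stable under $d'$, $d''$, and composition of functions with smooth functions.

Let $g$ be an invertible analytic function near $v\in X^{\an}$, and let $y\in X$ be the image of $v$. The image of $\O_{X,y}$ is dense in the completed residue field of $v$. So there is $g'\in\O_{X,y}^\times$ with $|g'/g-1|<1$ near $v$, and then $x_g=x_{g'}$ near $v$. Write $g'=s_1/s_0$ with $s_0,s_1$ not vanishing at $y$. Using a cut-off function on a tropical projective space, we see that the germ of $x_g$ comes from $B$. Hence every germ of a superform comes from $B$.

Two distinct points of $X^{\an}$ are separated by the absolute value of a regular function on an affine open subset of $X$. So the functions in $B$ separate points. By compactness, $B$ contains a partition of unity subordinate to any open cover. The lemma follows.
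\end{proof}

\subsection{Nearby cycles}
Let $\psi:=\psi_{t,1}\Q$ be the complex of unipotent nearby cycles on $Y(\C)$, so that $H^k_{\lim}=H^k(Y(\C),\psi)$. Let $\sR$ be the cokernel of the map $\Q_Y\to\bigoplus_i\Q_{Y_i}$ given by $(\ord_{Y_i}t)_i$, in either topology. We use the following results of Steenbrink (\cite{Ste76}; see also \cite[Chapter 11]{PS08}).
\begin{enumerate}
\item[(H1)] There is a quasi-isomorphism $\psi_\C\simeq\Lambda_Y^*$, under which $\Omega^*_\cX(\log Y)\to\Lambda^*_Y$ induces the natural map from the cohomology of $\cX\setminus Y$. The same local computation gives $\psi_\C|_{Y_I}\simeq\Lambda_Y^*\otimes\O_{Y_I}$. We have $\mathcal H^b\psi=\bigwedge^b\sR$, and the class of $\lambda(g)$ in $\sR$ is $(\ord_{Y_i}g)_i$.
\item[(H2)] The stupid filtration of $\Lambda_Y^*$ induces the Hodge filtration, and its spectral sequence degenerates at $E_1$. The mixed Hodge structure $H^k_{\lim}$ is functorial and does not depend on the model. The operator $2\pi i\Res_{t=0}\nabla$ is the connecting map of
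\[0\to\Lambda^*_Y[-1]\xrightarrow{\lambda(t)\wedge}\Omega^*_\cX(\log Y)\otimes\O_Y\to\Lambda_Y^*\to0.\]
\end{enumerate}
By Saito's theory (\cite[\S\S2, 4]{Sai90}), $\psi$ underlies a complex of mixed Hodge modules on the projective variety $Y$ which induces this mixed Hodge structure, and whose Verdier dual is $\psi(n)[2n]$. This has the following standard consequences, in the category of graded-polarizable mixed Hodge structures.
\begin{enumerate}
\item[(H3)] For a closed subvariety $Z\subset Y$, the map $H^k_Z(Y,\psi)\to H^k_{\lim}$ is a morphism, and its source is dual to $H^{2n-k}(Z,\psi)(n)$.
\item[(H4)] For a locally closed subvariety $V\subset Y_i$, there is a spectral sequence
\[E_2^{a,b}=\bigoplus_{|J|=b,\ i\notin J}H^a_c(V\cap Y_J,\Q)(-b)\Rightarrow H^{a+b}_c(V,\psi).\]
It comes from the ordinary truncations of $\psi$ (\cite[4.6]{Sai90}) and the isomorphism $\sR|_{Y_i}\cong\bigoplus_{j\ne i}\Q_{Y_i\cap Y_j}$.
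\item[(H5)] There is a Mayer--Vietoris spectral sequence $E_1^{m,j}=H^j(Y^{(m)},\psi)\Rightarrow H^{m+j}_{\lim}$. It is obtained by tensoring $\psi$ with the weight filtration of $\Q_Y[n]$.
\end{enumerate}

\section{Construction of $\Trop^*$}\label{s:construction}
In this section, we compute the weak limit attached to a presentation, show that it is local on $Y$ and independent of the presentation, and deduce Theorem \ref{thm:A}.

\subsection{Weak limits}
For $\epsilon>0$, let $\Log_\epsilon:=-\epsilon\log|\cdot|$ be the map from the complex torus of $T_\Sigma$ to $N_\R$.

\begin{dfn}\label{dfn:pullback}
Let $\eta\mapsto\eta_\epsilon$ be the algebra homomorphism given by
\[f\mapsto f\circ\Log_\epsilon,\qquad d'x_m\mapsto\lambda(z^m),\qquad d''x_m\mapsto\db(-\epsilon\log|z^m|)\qquad(m\in M).\]
If $\eta$ satisfies the boundary condition, then $\eta_\epsilon$ is smooth on $T_\Sigma(\C)$. Given a presentation $(\varphi,\eta)$ of $\omega$, we let $\omega_s$ be the pull-back of $\eta_\epsilon$ to $X_s$, where $\epsilon:=-1/\log|s|$.
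\end{dfn}

Checking on generators, we find
\begin{equation}\label{eq:d}
\db\eta_\epsilon=(d''\eta)_\epsilon,\qquad\partial\eta_\epsilon=-\pi i\epsilon\,(d'\eta)_\epsilon.
\end{equation}

Let $\sE^{p,q}$ be the sheaf of smooth $(0,q)$-forms on $\cX$ with values in $\Omega^p_{\cX/\Delta}(\log Y)$. The operators $\partial$ and $\db$ act on $\sE^{*,*}$ and commute with restriction to $X_s$. A \textit{test form} is a compactly supported section of $\sE^{*,*}$.

Fix $\varphi$. Choose a projective birational morphism $\mu\colon\cZ\to\cX$ with $\cZ$ regular, such that $\varphi$ extends to $\cZ$ and there is a simple normal crossing divisor $D=\bigcup_iD_i$ containing both the special fibre and the inverse image of the toric boundary. We put $a_i:=\ord_{D_i}t\ge0$, and define $v_i\in N$ by $\langle m,v_i\rangle=\ord_{D_i}z^m$.

A \textit{stratum} is a connected component $S$ of $\bigcap_{i\in\sigma}D_i$, where $a_e>0$ for some $e\in\sigma$. It is a complex projective manifold of dimension $n+1-|\sigma|$. We put
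\[P_S:=\Big\{x\in\R_{\ge0}^\sigma\ \Big|\ \sum_ia_ix_i=1\Big\},\qquad\nu_S\colon P_S\to N_\R,\quad x\mapsto\sum_ix_iv_i.\]
Write $\sigma=\{e\}\sqcup J$ with $a_e>0$, and order $J$. We orient $P_S$ by $dx_J$. For local equations $w_i$ of $D_i$, we normalize the residue by
\[\Res_S(\lambda(w_e)\wedge\lambda(w_J)\wedge\gamma)=\gamma|_S.\]
A different choice changes the orientation and the residue by the same sign.

Write a $(p,q)$-superform on $N_\R$ as $\eta=\sum_Id'x_{m_I}\wedge\eta_I$, where the $m_I$ form a basis of $\bigwedge^pM$, and regard the $(0,q)$-superforms $\eta_I$ as ordinary $q$-forms. If $\dim P_S=q$, we put
\[\eta_S:=\sum_I\Big(\int_{P_S}\nu_S^*\eta_I\Big)m_I\in\textstyle\bigwedge^pM_\R.\]
This is always defined for $q=0$. It is also defined when $\eta$ satisfies the boundary condition: the $v_i$ $(i\in\sigma)$ lie in one cone because $\varphi$ extends to $\cZ$, so the integrands have compact support by Lemma \ref{lem:boundary}.

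\begin{prp}\label{prp:limit}
Let $(\varphi,\eta)$ be a presentation of $\omega\in\sA^{p,q}(X^{\an})$, and $\alpha$ a test form of bidegree $(n-p,n-q)$. Then
\begin{equation}\label{eq:limit}
\lim_{s\to0}\int_{X_s}\omega_s\wedge\alpha=(-1)^{pq+\frac{q(q+1)}2}\sum_{\dim P_S=q}\int_S\Res_S\big(\lambda(t)\wedge\lambda(\eta_S)\wedge\mu^*\alpha\big).
\end{equation}
\end{prp}

The integrands on the right have only simple poles along a normal crossing divisor, so they are integrable.

\begin{proof}
We integrate over the fibre $Z_s$ of $\cZ$, which is birational to $X_s$. We allow $\alpha$ to be any smooth $(0,n-q)$-form on $\cZ$ with values in relative $(n-p)$-forms with logarithmic poles along $D$. By a partition of unity, we may assume that $\alpha$ has compact support in a small chart centred at a point of the special fibre, with coordinates $w_0,\dots,w_n$, $|w_i|<1$, in which
\[t=\prod_iw_i^{a_i},\qquad z^m=(\text{unit})\cdot\prod_iw_i^{\langle m,v_i\rangle}.\]
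Here $a_i=0$ and $v_i=0$ if $\{w_i=0\}$ is not in $D$. Put $x_i:=-\epsilon\log|w_i|>0$ and $\theta_i:=\arg w_i$. On $Z_s$ we have $\sum_ia_ix_i=1$. Moreover,
\[\Log_\epsilon=\sum_ix_iv_i+\epsilon b\]
for a smooth $N_\R$-valued function $b$ independent of $\epsilon$.

Let $\eta^0_\epsilon$ be the form obtained from $\eta_\epsilon$ by replacing $\db\Log_\epsilon$ with $\sum_iv_i\db x_i$, leaving the coefficients unchanged. Then $(\eta_\epsilon-\eta^0_\epsilon)\wedge\alpha$ is a finite sum of terms $\epsilon^k\zeta^0_\epsilon\wedge\alpha'$ with $k\ge1$. Here $\zeta$ is a contraction of $\eta$ with $k$ constant vectors, so it satisfies the boundary condition, and $\alpha'$ is a form of the allowed kind, independent of $\epsilon$. It therefore suffices to prove the formula, in all bidegrees, with $\eta^0_\epsilon$ in place of $\omega_s$.

We may assume that $\alpha=\alpha_L\wedge d\overline w_L$, with $\alpha_L$ of type $(n-p,0)$ and $|L|=n-q$. Let $\sigma$ be the complement of $L$. Only $S=\{w_i=0\ (i\in\sigma)\}$ can contribute to the right-hand side. If $a_i=0$ for all $i\in\sigma$, then $S$ is not a stratum, and $d\overline t=0$ forces $d\overline w_L=0$ on $Z_s$. Both sides vanish in this case.

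Otherwise, write $\sigma=\{e\}\sqcup J$ with $a_e>0$, and put $u_j:=v_j-(a_j/a_e)v_e$ for $j\in J$. On $Z_s$ we have $\sum_iv_i\db x_i\equiv\sum_{j\in J}u_j\db x_j$ modulo the $d\overline w_l$ $(l\in L)$. If some $\{w_j=0\}$ with $j\in J$ is not in $D$, then $u_j=0$ and again both sides vanish. So let $S$ be a stratum. The forms $\lambda(w_i)$ $(i\ne e)$ are a basis of the relative $1$-forms with logarithmic poles along all coordinate hyperplanes. Hence, as relative forms,
\[\lambda(m_I)\wedge\alpha=h_I\,\lambda(w_J)\wedge\lambda(w_L)\wedge d\overline w_L\]
with $h_I$ smooth and compactly supported. The form $\lambda(w_j)\wedge\db x_j$ is the positive measure $dx_j\,d\theta_j/2\pi$. Therefore
\[\eta^0_\epsilon\wedge\alpha=(-1)^{pq+\frac{q(q+1)}2}\sum_I\big(\eta_I(u_J)\circ\Log_\epsilon\big)\,h_I\prod_{j\in J}\frac{dx_j\,d\theta_j}{2\pi}\cdot\lambda(w_L)\wedge d\overline w_L.\]

We extend $h_I$ by zero. Off the coordinate hyperplanes, $\{t=s\}$ is an $a_e$-sheeted covering of the space with coordinates $(x_J,\theta_J,w_L)$. The coefficients above are bounded uniformly in $s$. For small $s$, on their support we have $0<x_j\le1$ if $a_j>0$. If $a_j=0$, then $u_j=v_j$, and $0<x_j\le C$ by Lemma \ref{lem:boundary}. Since $\lambda(w_L)\wedge d\overline w_L$ is integrable, dominated convergence applies.

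Fix $(x_J,\theta_J,w_L)$ with $x_j>0$ and $w_l\ne0$, and let $s\to0$. Then $x_l\to0$ for $l\in L$, and $x_e\to(1-\sum_{j\in J}a_jx_j)/a_e$. If this limit is negative, then $|w_e|\to\infty$ and the integrand is eventually zero. If it is positive, we obtain a point $x\in P_S$. On each sheet, $w_i\to0$ for $i\in\sigma$, and $\Log_\epsilon\to\nu_S(x)$. As $\nu_S^*\eta_I=\eta_I(u_J)\,dx_J$, the integrals converge to
\[(-1)^{pq+\frac{q(q+1)}2}\sum_I\int_{P_S}\nu_S^*\eta_I\cdot\int_Sa_eh_I\,\lambda(w_L)\wedge d\overline w_L.\]
The last integrand is $\Res_S(\lambda(t)\wedge\lambda(m_I)\wedge\alpha)$, which proves the formula.
\end{proof}

\subsection{Locality}
For strata $S'\subset S$, the polyhedron $P_S$ is a face of $P_{S'}$. The Hodge-theoretic step in the next proof is the argument of \cite[Proposition 5.2]{Mik21}.

\begin{lem}\label{lem:key}
Let $S$ be a stratum and $\xi\in\bigwedge^pM_\R$. Suppose that the constant $p$-form $\nu_{S'}^*\xi$ on $P_{S'}$ is zero for every stratum $S'\subset S$. Then $\lambda(t)\wedge\lambda(\xi)=0$ in $\Omega_\cZ^{p+1}(\log D)\otimes\O_S$.
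\end{lem}
\begin{proof}
Put $\widetilde M:=M\oplus\Z t$. Let $\sigma\subset\sigma'$ be the index sets of $S$ and $S'$, and let $\ord_{S'}\colon\widetilde M\to\Z^{\sigma'}$ be given by the orders of vanishing. The hypothesis says that $\ord_{S'}(t\wedge\xi)=0$.

Let $M_0:=\ker(\ord_S)$, and let $m_1,\dots,m_r$ be a basis of a complement. Write $t\wedge\xi=\sum_Am_A\wedge\xi_A$ with $\xi_A\in\bigwedge^{p+1-|A|}M_{0,\R}$. The map $\ord_{S'}$ sends $M_0$ into $\Z^{\sigma'\setminus\sigma}$, and the images of the $m_i$ are linearly independent modulo this subgroup. Hence $\ord_{S'}(\xi_A)=0$ for all $A$ and $S'$.

The elements of $M_0$ restrict to units on $S^\circ:=S\setminus\bigcup_{i\notin\sigma}D_i$. Put $k:=p+1-|A|$. Then $\lambda(\xi_A)|_{S^\circ}$ is a logarithmic $k$-form on $S$ whose $k$-fold residues are the numbers $\ord_{S'}(\xi_A)=0$. So its class lies in $W_{2k-1}H^k(S^\circ,\C)$. The class also lies in the image of $H^k$ of a torus, which is pure of weight $2k$. Hence the class is zero. Logarithmic forms inject into cohomology (\cite[3.2.13]{Del71}), so $\lambda(\xi_A)|_{S^\circ}=0$. The section $\lambda(\xi_A)$ of $\Omega^k_\cZ(\log D)\otimes\O_{S^\circ}$ is the image of this form. It therefore vanishes, and the lemma follows by density.
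\end{proof}

\begin{lem}\label{lem:local}
Let $U\subset Y$ be open. Let $\eta$ be a $(p,q)$-superform on $N_\R$ whose pull-back vanishes near every point of $\Phi^{-1}(U)$ lying over the torus. Let $S$ be a stratum with $\dim P_S=q$ and $\mu(S)\cap U\ne\emptyset$, for which $\eta_S$ is defined. Then $\lambda(t)\wedge\lambda(\eta_S)=0$ in $\Omega_\cZ^{p+1}(\log D)\otimes\O_S$.
\end{lem}
\begin{proof}
Let $S'\subset S$ be a stratum. Monomial valuations (\cite[\S3.1]{JM12}) give a continuous map $P_{S'}\to X^{\an}$ whose composite with tropicalization is $\nu_{S'}$. A point $x$ in the relative interior of $P_S$ goes to a valuation whose centre on $\cX$ is the generic point of $\mu(S)$, which lies in $U$. Hence the superform $\nu_{S'}^*\eta$ vanishes near $x$ in $P_{S'}$. Evaluate its $d''$-part on tangent vectors of $P_S$ and integrate over $x$. This gives $\nu_{S'}^*\eta_S=0$, so Lemma \ref{lem:key} applies.
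\end{proof}

\subsection{Logarithmic currents}\label{ss:currents}
Let $\mathcal I_Y\subset\O_\cX$ be the ideal of $Y$. For $-1\le q\le n$, let $\sD_Y^{p,q}$ be the sheaf of continuous functionals on test forms of bidegree $(n-p,n-q)$ which are annihilated by $\mathcal I_Y$. It is a fine sheaf supported on $Y(\C)$. We put $(\db T)(\alpha):=(-1)^{p+q+1}T(\db\alpha)$, and similarly for $\partial$.

A section $\beta$ of $\sE^{p,q}$ defines a section $[\beta]$ of $\sD_Y^{p,q}$ by
\begin{equation}\label{eq:bracket}
[\beta](\alpha):=\lim_{s\to0}\int_{X_s}\beta\wedge\alpha=\sum_{\dim P_S=0}\int_S\Res_S\big(\lambda(t)\wedge\mu^*(\beta\wedge\alpha)\big).
\end{equation}
The equality is Proposition \ref{prp:limit} for $\eta=1$. It holds for any $\cZ$ as above, and in particular for $\cZ=\cX$. By Stokes' theorem on $X_s$, the map $\beta\mapsto[\beta]$ commutes with $\partial$ and $\db$. It kills $\mathcal I_Y\sE^{p,q}$.

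\begin{lem}\label{lem:resolution}
The map $[\,\cdot\,]\colon\Lambda_Y^p\to\sD_Y^{p,*}$ is a quasi-isomorphism. Hence the total complex of $\sD_Y^{*,*}(Y(\C))$, filtered by the first degree, computes $(H^*_{\lim,\C},F)$.
\end{lem}
\begin{proof}
Put $E:=\Omega^p_{\cX/\Delta}(\log Y)$. Wedge product with $\lambda(t)$ gives a perfect pairing
\[E\otimes\Omega^{n-p}_{\cX/\Delta}(\log Y)\to\Omega_\cX^{n+1}(Y).\]
So functionals on test forms of bidegree $(n-p,n-q)$ are $(0,q+1)$-currents with values in $E(-Y)$. The sheaf $\sD_Y^{p,q}$ is the kernel of the natural map to $(0,q+1)$-currents with values in $E$. That map is surjective, since distributions can be divided by a local equation of $Y$ (\cite{Sch55}). By the Dolbeault lemma, the connecting map identifies $E/E(-Y)=\Lambda_Y^p$ with the only cohomology sheaf of $\sD_Y^{p,*}$. It sends $\beta$ to $\db$ of the locally integrable form $\lambda(t)\wedge\beta$, which is $\pm[\beta]$ by Cauchy's formula.
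\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\omega\in\Phi_*\sA^{p,q}(U)$. Extend it to $X^{\an}$, and choose a presentation of the extension. The right-hand side of \eqref{eq:limit} is continuous in $\alpha$ and is annihilated by $\mathcal I_Y$. We define $\Trop^*\omega$ as the restriction of this current to $U(\C)$.

The difference of two choices is a presentation of a form which vanishes near $\Phi^{-1}(U)$. Take a test form whose support meets $Y(\C)$ only in $U(\C)$. The strata with $\mu(S)\cap U=\emptyset$ do not contribute, and the others do not contribute by Lemma \ref{lem:local}. Hence $\Trop^*$ is a well-defined morphism of sheaves.

By \eqref{eq:d} and Stokes' theorem on $X_s$, we have $\db\Trop^*\omega=\Trop^*d''\omega$. We also have $\partial\Trop^*\omega=0$, because $(d'\omega)_s$ converges weakly and $\epsilon\to0$.

Finally, suppose that $\omega\in\Phi_*\sA^{p,0}(U)$ agrees over the torus with the pull-back of a superform $\zeta$ on $N_\R$, which need not satisfy the boundary condition. Enlarge $\varphi$ so that an extension of $\omega$ has a presentation $(\varphi,\eta)$. Lemma \ref{lem:local}, applied to $\eta-\zeta$, gives on $U(\C)$
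\begin{equation}\label{eq:q0}
(\Trop^*\omega)(\alpha)=\sum_{\dim P_S=0}\int_S\Res_S\big(\lambda(t)\wedge\lambda(\zeta_S)\wedge\mu^*\alpha\big).
\end{equation}
For a symbol $\xi$ of sections of $\sM$, take $\zeta=d'x_\xi$, so that $\zeta_S=\xi$. Comparing with \eqref{eq:bracket}, we get $\Trop^*(d'x_\xi)=[\lambda(\xi)]$.
\end{proof}

By Lemma \ref{lem:resolution}, the map $[\,\cdot\,]$ is injective on $\Lambda_Y^p$. So $d'x_\xi\mapsto\lambda(\xi)$ is a well-defined morphism, which we denote by $\lambda\colon\sK^p[-p]\to\Psi_*\Lambda_Y^*$.

\section{Tropical $K$-sheaves, cycle class maps, and monodromy}\label{s:K}
In this section, we describe $\Trop^*$ on cohomology in terms of $\lambda$, and prove Theorem \ref{thm:B}.

\begin{lem}\label{lem:colimit}
The natural map $\varinjlim_\cX H^q(Y_{\mathrm{Zar}},\sK^p)\to H^{p,q}_{\Trop}(X,\Q)$ is an isomorphism, where $\cX$ runs through the models of $X$.
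\end{lem}
\begin{proof}
Every open cover of $X^{\an}$ is refined by the sets $\Phi^{-1}(U_j)$, for some open cover $(U_j)$ of the special fibre of some model. Indeed, it is refined by finitely many strictly affinoid domains. By Raynaud's theory (\cite[Lemma 4.4]{BL93}), these take the form $\Phi^{-1}(U_j)$ after an admissible blow-up. The ideal blown up contains a power of $t$, so it is defined over $\C\{t\}$, and the blow-up is dominated by a model.

Let $y=(y_\cX)$ be a point of the spectral space $\mathfrak Y:=\varinjlim_\cX Y$. The sets $\Phi^{-1}(U)$, where $U$ is a neighbourhood of some $y_\cX$, form a filtered family of non-empty compact sets. By the first paragraph, their intersection is a single point $v$. Hence every neighbourhood of $v$ contains one of them. So for any sheaf $\sF$ on $X^{\an}$, the stalk at $y$ of the sheaf $\varinjlim\Phi_*\sF$ on $\mathfrak Y$ is $\sF_v$.

The stalk of the subsheaf $\varinjlim\sK^p\subset\varinjlim\Phi_*\sT^p$ is all of $\sT^p_v$. Indeed, as in Lemma \ref{lem:presentation}, $\sT^p_v$ is spanned by symbols of rational functions $g$ on $X$ which are invertible at $v$. Such a $g$ is invertible on some $\Phi^{-1}(U)$. Every horizontal prime divisor meeting $U$ has an analytic point reducing into $U$, so $g\in\sM(U)$.

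Now let $\mathscr I^*$ be a soft resolution of $\sT^p$. We have shown that $\varinjlim\Phi_*\mathscr I^*$ is a resolution of $\varinjlim\sK^p$. Cohomology commutes with cofiltered limits of spectral spaces, and each $\Phi_*\mathscr I^j$ is flasque with global sections $\mathscr I^j(X^{\an})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\partial\circ\Trop^*=0$, the morphism $\Trop^*$ intertwines $d''$ and the total differential of $\sD_Y^{\ge p,*}$. By Lemma \ref{lem:resolution}, it induces a map to $F^pH^{p+q}_{\lim,\C}$.

Let $f\colon\cX'\to\cX$ be a morphism of models. Pull-back of test forms defines a push-forward $f_*$ of logarithmic currents. All our currents are limits of integrals over the same fibres $X_s$. Hence $f_*\Trop^*_{\cX'}=\Trop^*_\cX$ and $f_*[f^*\beta]=[\beta]$. So $f_*$ is inverse to the isomorphism $f^*$ on limit cohomology, and $\Trop^*$ is independent of the model.

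By Lemma \ref{lem:colimit}, any finite set of rational classes comes from the groups $H^q(Y_{\mathrm{Zar}},\sK^p)$ of one model. On these groups, $\Trop^*$ is induced by $\lambda\colon\bigoplus_p\sK^p[-p]\to\Psi_*\Lambda^*_Y$. This is a morphism of sheaves of differential graded algebras, and it commutes with pull-backs. Every morphism $X'\to X$ extends to suitable models. Hence $\Trop^*$ is multiplicative and functorial.

(1) We use the splitting principle, as in the argument of Esnault and Paranjape reproduced in \cite[Section 5]{Mik21}. Liu's map is a functorial ring homomorphism (\cite{Liu20}). Its signs are normalized so that a line bundle goes to the class of $d'd''(-\log\|e\|)$, for a smooth metric and a local frame $e$. Chern classes generate $\CH^*(X)_\Q$, and pull-back to a flag bundle is injective on limit cohomology. So it suffices to treat a line bundle.

Extend the bundle to $\cX$, with local frames $e_j=g_{ij}e_i$. The tropical Chern form has the local $d''$-primitives $d'\log\|e_i\|$, whose \v Cech coboundary is $-d'x_{g_{ij}}$. The complex Chern form $\frac i\pi\partial\db(-\log\|e_i\|)$ has the local primitives $\frac i\pi\partial\log\|e_i\|$, whose coboundary is $-\lambda(g_{ij})$. These cocycles correspond under $\lambda$.

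(2) Let $p\ge1$, and let $\mathscr J$ be the kernel of $\bigwedge^p\sM_\Q\to\sK^p$. Define $\iota\colon\bigwedge^p\sM_\Q\to\Phi_*\sA^{p-1,0}$ by
\[\iota(g_1\wedge\dots\wedge g_p):=\sum_k(-1)^{k-1}x_{g_k}\,d'x_{g_1}\wedge\dots\wedge\widehat{d'x_{g_k}}\wedge\dots\wedge d'x_{g_p}.\]
Then $d''\iota(\xi)=\mN d'x_\xi$. For $\xi\in\mathscr J(U)$, we have $\lambda(\xi)=0$ in $\Lambda^p_Y$. So $\lambda(\xi)=\lambda(t)\wedge\kappa(\xi)$ in $\Omega^p_\cX(\log Y)\otimes\O_Y$ for a unique section $\kappa(\xi)$ of $\Lambda_Y^{p-1}$. We claim that
\begin{equation}\label{eq:kappa}
\Trop^*\iota(\xi)=[\kappa(\xi)].
\end{equation}
This is local, so we may assume that $\xi\in\bigwedge^pM_\Q$. Let $S=D_e$ be a stratum with $\mu(S)\cap U\ne\emptyset$. Along $S$ we have $\lambda(t)\wedge\lambda(\xi)=0$. Contract this equation with the linear form $a_e^{-1}\Res_S$ on $\Omega^1_\cZ(\log D)\otimes\O_S$. This form sends $\lambda(t)$ to $1$, and sends $\lambda(g)$ to the value of $x_g$ at the point $P_S$. We obtain $\lambda(\xi)=\lambda(t)\wedge\lambda(\iota(\xi)_S)$ along $S$. Now \eqref{eq:kappa} follows from \eqref{eq:bracket} and \eqref{eq:q0}.

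Replace $\sK^p[-p]$ by the complex $[\mathscr J\to\bigwedge^p\sM_\Q]$ in degrees $p-1$ and $p$. The homotopy $\iota$ shows that $\mN$ is induced by the chain map $-\iota|_{\mathscr J}$. On the other side, $\lambda$ lifts to a graded map $\widetilde\lambda$ with values in $\Omega^*_\cX(\log Y)\otimes\O_Y$, which is $\xi\mapsto\lambda(\xi)$ in degree $p$ and zero in degree $p-1$. We have $d\widetilde\lambda-\widetilde\lambda d=-\lambda(t)\wedge\kappa$. By (H2), $(2\pi i\Res\nabla)\circ\lambda$ is induced by $-\kappa$. So (2) follows from \eqref{eq:kappa}.

(3) The functional $T\mapsto T(1)$ on $H^{2n}_{\lim,\C}\cong\C$ equals $\int_{X_s}$, as one sees by applying \eqref{eq:bracket} to the $n$-th power of a K\"ahler form on $\cX$. So we must show that $\lim_{s\to0}\int_{X_s}\omega_s=\int_{X^{\an}}\omega$.

Take $\varphi$ to be a closed immersion. As functionals of $\eta$, both sides are integrals over finitely many $n$-dimensional rational polyhedra in $N_\R$ with constant weights. For the left side this is \eqref{eq:limit}, and for the right side it is the definition. To compare the weights, it suffices to take $\eta=h\prod_{j=1}^nd'x_{m_j}\wedge d''x_{m_j}$ with $h\in C_c^\infty(N_\R)$. The required equality is then
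\[\lim_{s\to0}\int_{X_s}(h\circ\Log_\epsilon)\prod_{j=1}^n\epsilon\,d\log|z^{m_j}|\wedge\frac{d\arg z^{m_j}}{2\pi}=\int_{X^{\an}}\varphi^*\eta,\]
which is the comparison of integrals proved in \cite{DHL}.
\end{proof}

\section{Hodge classes}\label{s:Hodge}
In this section, we prove Theorem \ref{thm:C} and Corollary \ref{cor:D}.

\subsection{The image consists of Hodge classes}
Put $G:=R\Psi_*\psi$, a complex on $Y_{\mathrm{Zar}}$. Let $L_jH^k_{\lim}$ be the image of $H^k(Y,\tau_{\le j}G)$ in $H^k_{\lim}$.

\begin{lem}\label{lem:coniveau}
We have $L_jH^k_{\lim}\subset C_jH^k_{\lim}$.
\end{lem}
\begin{proof}
Put $c:=\max(k-j,0)$. The points of $Y$ of codimension less than $c$ form a Noetherian space of dimension less than $c$. By Grothendieck's vanishing theorem, $H^k$ of $\tau_{\le j}G$ on this space is zero. This space is the limit of the open sets $Y\setminus Z$ with $\dim Z\le n-c$. Hence each class in $L_jH^k_{\lim}$ comes from $H^k_Z(Y,\psi)$ for such a $Z$.

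For any variety $V$, both indices of each Hodge type of $H^a_c(V,\Q)$ are at least $a-\dim V$ (\cite[8.2.4]{Del74}). Stratify $Z$ by locally closed subvarieties, each lying in a component of $Y$. By (H4), both indices of each type of $H^m(Z,\psi)$ are at least $m-\dim Z$. By (H3), the indices of the types of $H^k_Z(Y,\psi)$ are at most
\[n-(2n-k-\dim Z)\le k-c\le j.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (1)]
Put $k:=p+q$. By Lemma \ref{lem:colimit}, we may start with $c\in H^q(Y,\sK^p)$. The morphism $\lambda\colon\sK^p[-p]\to G_\C$ factors through $\tau_{\le p}G_\C$, and so gives a class $\widetilde c\in H^k(Y,\tau_{\le p}G)_\C$ lifting $\Trop^*c$.

The form $\lambda(g_1\wedge\dots\wedge g_p)$ is the pull-back of a form with integral periods on $(\C^\times)^p$. By (H1), the map $\sK^p\to\mathcal H^p(G)_\C$ therefore takes values in $\mathcal H^p(G)$. So the image of $\widetilde c$ in $H^q(Y,\mathcal H^p(G))_\C$ is rational. Tensor the exact sequence
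\[H^k(Y,\tau_{\le p-1}G)\to H^k(Y,\tau_{\le p}G)\to H^q(Y,\mathcal H^p(G))\]
with $\C/\Q$. This gives $\Trop^*c\in L_pH^k_{\lim}+(L_{p-1}H^k_{\lim})_\C$. Since $\Trop^*c\in F^p$, we conclude by Lemma \ref{lem:coniveau}.
\end{proof}

\subsection{A Lefschetz theorem}
For $I\ne\emptyset$, put $G_I:=R\Psi_*(\psi|_{Y_I})$. Let $\sE_I^*$ be the total complex of the Dolbeault resolution of $\Lambda_Y^*\otimes\O_{Y_I}$ on $Y_I(\C)$. It contains the smooth de Rham complex of $Y_I(\C)$, and $G_{I,\C}\simeq\Psi_*\sE^*_I$ by (H1). We consider the following Zariski sheaves on $Y_I$.
\begin{itemize}
\item $\sG_I:=(\O_{Y_I}^\times/\C^\times)_\Q$.
\item $\sV_I$ is constant on each component of $Y_I$, with value the space of antiholomorphic $1$-forms on that component.
\item $\sP_I(U)$ consists of the forms $\beta'+\beta''$ with rational periods on $U(\C)$, where $\beta'$ is an algebraic $1$-form on $U$ with logarithmic poles at infinity and $\beta''\in\sV_I(U)$. By \cite{Del71}, we have $\sP_I(U)\cong H^1(U(\C),\Q)$.
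\item $\sK_I$ is the image of $\sK^1$ in $\Psi_*\sE^1_I$, and $\sB_I:=\sK_I+\sP_I\subset\Psi_*\sE_I^1$.
\end{itemize}
These sheaves are compatible with restriction. We write $\sK_\bullet$, $\sB_\bullet$, and so on for their \v Cech complexes with respect to the closed cover $(Y_i)$ of $Y$.

\begin{lem}\label{lem:sheaves}
There are exact sequences
\begin{align}
&0\to\sG_I\to\sP_I\to\sV_I\to0,&&0\to\sG_I\to\sK_I\to\sR|_{Y_I}\to0,\label{eq:ex1}\\
&0\to\sK_I\to\sB_I\to\sV_I\to0,&&0\to\sP_I\to\sB_I\to\sR|_{Y_I}\to0,\label{eq:ex2}
\end{align}
where the maps to $\sV_I$ take the $(0,1)$-part. Taking cohomology classes gives $\sB_I\cong\mathcal H^1(G_I)$. The map $\sK^1\to\sK_\bullet$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
A logarithmic $1$-form with integral periods is $\lambda(g)$ for a holomorphic unit $g$ of moderate growth, which is then algebraic. This identifies the kernel in the first sequence. For surjectivity, let $\beta$ be an antiholomorphic $1$-form. The periods of $\beta+\overline\beta$ define a flat unitary line bundle, which has a rational section invertible near any given point. Thus there is a multivalued meromorphic function $g$, invertible near that point, such that $\lambda(g)+\overline\beta+\beta$ has integral periods.

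The map $\sK_I\to\sR|_{Y_I}$ takes the local cohomology class, as in (H1). Its kernel is spanned by the $\lambda(g)$ with $g$ a local unit on $\cX$, because $\lambda(t)=0$ in $\Lambda_Y^1$. This gives the second sequence. Sections of $\sP_I$ are locally exact, so $\sK_I\cap\sP_I=\sG_I$, and \eqref{eq:ex2} follows. The last sequence maps to the exact sequence
\[0\to R^1\Psi_*\Q_{Y_I}\to\mathcal H^1(G_I)\to\Psi_*(\sR|_{Y_I(\C)}).\]
The outer maps are isomorphisms, since $\sR|_{Y_I}$ is a sum of constant sheaves on smooth closed subvarieties. Hence $\sB_I\cong\mathcal H^1(G_I)$.

The sections of $\C^\times t^\Z(1+\mathcal I_Y)\subset\sM$ have constant absolute value near $\Phi^{-1}(U)$, so they vanish in $\sK^1$. The quotient of $\sM_\Q$ by them is an extension of $\sR$ by $(\O_Y^\times/\C^\times)_\Q$. The map $\lambda$ is injective on this quotient, so the quotient is $\sK^1$. By \eqref{eq:ex1}, it remains to see that $\sR$, $\C^\times$, and $\O_Y^\times$ are resolved by their \v Cech complexes. For the first two, this is clear on stalks. For $\O_Y^\times$, it follows by induction on the number of components from the exact sequences
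\[0\to\O^\times_{A\cup B}\to\O_A^\times\oplus\O_B^\times\to\O^\times_{A\cap B}\to0.\qedhere\]
\end{proof}

Using functorial resolutions, we form the total complex $T_j$ of $\tau_{\le j}G_\bullet$, for $j=0,1$. It maps to $G$. We have $T_0\simeq\Q_Y$, and by Lemma \ref{lem:sheaves} there is a distinguished triangle
\begin{equation}\label{eq:triangle}
T_0\to T_1\to\sB_\bullet[-1].
\end{equation}

\begin{lem}\label{lem:C1}
For $j=0,1$, the group $H^k(Y,T_j)$ maps isomorphically onto $C_jH^k_{\lim}$.
\end{lem}
\begin{proof}
On graded-polarizable mixed Hodge structures with non-negative types, $C_0=W_0$, and $C_1$ is the inverse image in $W_2$ of the Hodge classes of $\Gr_2^W$. So both functors are exact. We first show that
\begin{equation}\label{eq:strata}
H^k(Y_I,\tau_{\le j}G_I)\cong C_jH^k(Y_I,\psi)\qquad(k\ge0).
\end{equation}
By (H4), $H^k(Y_I,\psi)$ has weights at least $k$, its types have indices in $[0,k]$, and its part of weight $k$ is the image of $H^k(Y_I,\Q)$. This proves \eqref{eq:strata} for $j=0$, and for $j=1$ and $k\le1$. It also shows that $C_1H^k(Y_I,\psi)=0$ for $k\ge3$. By the Lefschetz $(1,1)$-theorem, $C_1H^2(Y_I,\psi)$ is the image of $\Pic(Y_I)_\Q$.

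For $j=1$ and $k\ge2$, the left side of \eqref{eq:strata} is $H^{k-1}(Y_I,\sB_I)$. The sheaves $\sV_I$ and $\sR|_{Y_I}$ are flasque. By \eqref{eq:ex1} and \eqref{eq:ex2}, this group is therefore a quotient of $H^{k-1}(Y_I,\sG_I)$. The latter is zero for $k\ge3$, and is $\Pic(Y_I)_\Q$ for $k=2$. For $k=2$, the map $H^2(Y_I,\tau_{\le1}G_I)\to H^2(Y_I,G_I)$ is injective, and its composite with this surjection is the first Chern class up to sign. This proves \eqref{eq:strata}.

By \eqref{eq:strata} and exactness, the spectral sequence of the \v Cech filtration of $T_j$ is obtained from (H5) by applying $C_j$. Let $\mathrm{Fil}^*$ be the resulting filtration of $H^k_{\lim}$. Then $H^k(Y,T_j)$ injects into $H^k_{\lim}$, and its image has the same graded pieces as $C_jH^k_{\lim}$. For $j=0$, both subspaces equal $\mathrm{Fil}^k$. For $j=1$, both lie between $\mathrm{Fil}^{k-1}$ and $\mathrm{Fil}^{k-2}$ and have the same image in the quotient. So they are equal.
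\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (2) and (3)]
Since $\sK^0=\Q_Y$, the case $p=0$ follows from Lemma \ref{lem:C1}.

Put $Q^k:=C_1H^k_{\lim}/C_0H^k_{\lim}$. By \eqref{eq:triangle} and Lemma \ref{lem:C1}, we have $H^{k-1}(Y,\sB_\bullet)=Q^k$. Sections of $\sB_I$ and $\sV_I$ are closed $1$-forms. So the inclusions into $\Psi_*\sE^1_I$ give chain maps from $\sB_\bullet[-1]$ and $\sV_\bullet[-1]$ to $T_{1,\C}$. The first one induces a map
\[\rho\colon Q^k\to(C_1H^k_{\lim})_\C\]
which lifts the inclusion $Q^k\subset Q^k_\C$. The composite of $H^{k-1}(Y,\sK^1)\to Q^k$ with $\rho$ is $\Trop^*$.

We claim that the map $Q^k\to H^{k-1}(Y,\sV_\bullet)$ given by \eqref{eq:ex2} is the natural map $Q^k\to Q^k_\C/F^1$. Projection of $\sE^*_\bullet$ onto the forms of type $(0,*)$ induces
\[\pi\colon H^k_{\lim,\C}\to H^k_{\lim,\C}/F^1=H^k(Y,\O_Y)=\bigoplus_jH^{k-j}\big(H^{0,j}(Y^{(\bullet)})\big).\]
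The first equality is (H2). The second holds because the antiholomorphic forms on the $Y_I$ are stable under restriction and compute $H^*(Y_I,\O)$. The map $\pi$ sends $(C_0H^k_{\lim})_\C$ onto the summand $j=0$. The summand $j=1$ is $H^{k-1}(Y,\sV_\bullet)$, and $\pi\circ\rho$ is the map in question. Since $C_0H^k_{\lim}$ and the image of $\rho$ span $(C_1H^k_{\lim})_\C$, the map $\pi$ induces an injection $Q^k_\C/F^1\to H^{k-1}(Y,\sV_\bullet)$. The chain map $\sV_\bullet[-1]\to T_{1,\C}$ shows that it is surjective. This proves the claim.

The long exact sequence of $0\to\sK_\bullet\to\sB_\bullet\to\sV_\bullet\to0$ now gives
\[0\to Q^q_\C/(F^1+Q^q)\to H^q(Y,\sK^1)\to Q^{q+1}\cap F^1\to0.\]
The first term is $\Ext^1_{\mathrm{MHS}}(\Q(-1),Q^q)$. The last term is $\Hdg^{1,q}(X)$, and the map to it is $\Trop^*$.

For a morphism $\cX'\to\cX$ of models, choose for each component of $Y'$ a component of $Y$ containing its image. This gives compatible maps of all the \v Cech complexes above. So the sequence is functorial in the model, and its outer terms do not depend on the model. Passing to the limit with Lemma \ref{lem:colimit}, we obtain (3), and hence (2) for $p=1$.

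It remains to treat $q\ge n-1$ and $p\ge2$. Put $r:=p+q-n\geq1$, and let $\ell$ be the class of an ample line bundle. By the hard Lefschetz theorem on $X_s$, the map $\ell^r\colon H^{n-r}_{\lim}\to H^{n+r}_{\lim}(r)$ is an isomorphism of mixed Hodge structures. So
\[\Hdg^{p,q}(X)=\ell^r\cdot\Hdg^{n-q,n-p}(X).\]
Since $n-q\le1$, this lies in the image of $\Trop^*$ by the cases already proved and Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(1) By Theorem \ref{thm:B}, we have
\[\int_{X^{\an}}c\wedge c'=\int_{X_s}\Trop^*c\cup\Trop^*c'.\]
So the kernel of $\Trop^*$ lies in the kernel of the pairing, and the rank bound follows from Theorem \ref{thm:C} (1). The space $\Hdg^{p,q}(X)_\C$ embeds into the $(p,p)$-part of $\Gr^W_{2p}H^{p+q}_{\lim}$, whose dimension is at most $h^{p,q}(X_s)$. The last assertion follows from Theorem \ref{thm:B} (1) and Liu's formula $\int_{Z^{\an}}\omega=\int_{X^{\an}}\tropcyc(Z)\wedge\omega$ (\cite{Liu20}).

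(2) The space $Q^q_\C/F^1$ is the $(0,1)$-part of $\Gr_1^WH^q_{\lim}$. If it is non-zero, its quotient by the image of $Q^q$ has infinite dimension over $\Q$. Now apply Theorem \ref{thm:C} (3).

(3) Pull-back of superforms from $\Trop(X)$ to $X^{\an}$ respects products and integrals. By Poincar\'e duality on $\Trop(X)$ (\cite{JSS19}) and the proof of (1), the ring homomorphism in the statement is injective. By \cite{IKMZ19}, its source has dimension $\sum_k\dim H^k(X_s,\Q)$, which is at least the dimension of its target.
\end{proof}

\section{Closed representatives}\label{s:closed}
In this section, we prove Proposition \ref{prp:E}. We use the theorem of Amini and Piquerez that $H^{p,q}(\overline\Xi,\R)=0$ for $p<q$ (\cite{AP24}). By \cite{JSS19}, these groups are the $d''$-cohomology groups of superforms on $\overline\Xi$. Exchanging $d'$ and $d''$, we see that every $d'$-closed superform of bidegree $(a,b)$ with $a>b$ is $d'$-exact.

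\begin{proof}[Proof of Proposition \ref{prp:E}]
Let $E=\sum_ix_i\,\partial/\partial x_i$ act on the coefficients of superforms. Let $\iota''$ be the odd derivation which kills functions and the $d'x_i$, and sends $d''x_i$ to $x_i$. The vector field $E$ is tangent to every cone and is compatible with linear projections. So both operators act on superforms on $\overline\Xi$.

In bidegree $(p,q)$, we have $d''\iota''+\iota''d''=E+q$. The Lie derivative $E+p+q$ of the dilations commutes with $d'$ and $d''$, and it therefore acts on $H^{p,q}(\overline\Xi,\R)$ as multiplication by $p$. Consider the spectral sequence of the double complex of superforms with $E_1^{p,q}=H^{p,q}(\overline\Xi,\R)$. Its differentials $d_r$ $(r\geq1)$ change $p$ and commute with the Lie derivative, so they vanish.

Let $\omega_0$ be a $d''$-closed $(p,q)$-superform. We may assume that $p\ge q$, since otherwise its class is zero. By the degeneration, there are superforms $\omega_j$ of bidegree $(p+j,q-j)$ such that $\omega_0+\dots+\omega_k$ is closed under $d'+d''$. Then $d'\omega_k=0$. If $k\ge1$, we have $p+k>q-k$, so $\omega_k=d'\beta$. Subtracting $(d'+d'')\beta$ removes $\omega_k$ and changes $\omega_{k-1}$ by a $d''$-exact form. After $k$ such steps, we obtain a $d'$-closed form in the class of $\omega_0$.
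\end{proof}

\end{document}
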